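\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openp}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Kd}{\mathscr K^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\supp}{supp}
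\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Monotone valuations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We classify the monotone $\sigma$-continuous valuations on convex
  bodies in $\Rd$, for every $d$ and with no invariance hypothesis.
  They correspond bijectively to the positive conic Lagrangian cycles
  in $\Rd\times\Rd$. Those with integer values correspond to the
  integer rectifiable cycles, and also to the sunny nonexpansive maps
  from $\Rd$ to locally finite point configurations. This solves the
  characterization problem of Ilienko, Molchanov and Vison\`a, who
  treated the line and the plane. Applications concern sums of Euler
  characteristics, products, and subadditivity under convex coverings.
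\end{abstract}

\section{Introduction}

Write $\Kd$ for the family of compact convex subsets of $\Rd$, the empty
set included. A function $\phi\colon\Kd\to\R$ with $\phi(\emptyset)=0$
is a \emph{valuation} if
\[
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
whenever $K$, $L$ and $K\cup L$ belong to $\Kd$. It is \emph{monotone}
if $K\subset L$ implies $\phi(K)\le\phi(L)$, and
\emph{$\sigma$-continuous} if $K_n\downarrow K$ implies
$\phi(K_n)\to\phi(K)$. Examples include Radon measures, mixed volumes,
and the functions $\chi(\cdot\cap C)$, where $C$ is closed and convex
and $\chi(K)=\1\{K\ne\emptyset\}$ is the Euler characteristic.

The classical classification theorems, beginning with Hadwiger's, rest
on a group of symmetries, see \cite[Chapter~6]{S14}. Monotone
translation invariant valuations were described by Firey \cite{F76} in
degree $1$ and by McMullen \cite{M90} in degree $d-1$. Bernig and Fu
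\cite{BF11} found a criterion for monotonicity of smooth translation
invariant valuations.

Much less is known in the absence of symmetry. Ilienko, Molchanov and
Vison\`a \cite{IMV25} described all valuations on the line. They also
proved that in the plane every integer-valued monotone
$\sigma$-continuous valuation is a locally finite sum
\begin{equation}
  \label{eq:signed}
  \phi(K)=\sum_n\chi(K\cap C_n^+)-\sum_n\chi(K\cap C_n^-)
\end{equation}
with closed convex sets $C_n^\pm$, and they determined which of these
sums are monotone. Their proof depends on a planar theorem of Eggleston
\cite{E74}, and they asked for a characterization in dimensions three
and higher \cite[Problem~6.1]{IMV25}. Their recent paper \cite{IMV26}
still lists these two cases as the only ones in which valuations without
invariance are understood.

Here we give a classification in every dimension, for real as well as
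for integer values. The integer case is the easier one to state. The
valuation $\chi(\cdot\cap C)$ is encoded by the metric projection onto
$C$. Metric projections are characterized by two properties: they are
nonexpansive, and they are sunny, that is, constant on the ray from the
projection of a point through that point \cite{B73}. We impose the same
two properties on a map $y\mapsto P_y$ whose values are locally finite
point configurations. Theorem~\ref{thm:int} says that these maps are in
bijection with the integer-valued monotone $\sigma$-continuous
valuations. The bijection is fixed by one rule: the value of $\phi$ on a
ball centred at $y$ is the number of points of $P_y$ in that ball. The
points of $P_y$ may be permuted when $y$ runs through a loop, and this
accounts for the negative terms in \eqref{eq:signed}. We neither use nor
claim a representation of the form \eqref{eq:signed} for $d\ge3$.

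This result is deduced from Theorem~\ref{thm:main}, which is our main
theorem. It identifies all real-valued monotone $\sigma$-continuous
valuations with the $d$-forms on $\Rd\times\Rd$ that have measure
coefficients, are closed, are annihilated by the Liouville form, and are
non-negative on graphs of positive definite matrices. The key step is an
automatic regularity property. A monotone valuation, however
discontinuous, induces a continuously differentiable functional on
smooth strongly convex functions. The derivative is a local measure of
constant total mass, and this forces it to be an operator of
Monge--Amp\`ere type.

Closed forms and currents are known to describe smooth and generalized
valuations, see Bernig and Br\"ocker \cite{BB07} and Alesker and Bernig
\cite{AB12}. Knoerr \cite{K26} represented polynomial local functionals
on convex functions by minors of the Hessian with measure coefficients.
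In those works the analytic structure, smoothness or polynomiality is
assumed, whereas we extract the form from monotonicity. We borrow
several ideas. Passing from bodies to functions through sublevel sets is
standard, see for example \cite{CC15}. The role of minors comes from the
theory of null Lagrangians \cite{BCO81}, and the link between closed
forms and variational Monge--Amp\`ere operators from \cite{BGG03}.
Graphs of monotone maps were studied as currents in \cite{AA99}. Our
positivity condition is a relative of weak positivity of supercurrents
\cite{L12}. Multivalued support functions of signed sums of polytopes
appear in \cite{PK92}.

Section~\ref{sec:prel} collects preliminaries. Real-valued valuations
are classified in Section~\ref{sec:real} and integer-valued ones in
Section~\ref{sec:int}. In Section~\ref{sec:appl} we decide when negative
terms can be avoided, which answers \cite[Problem~6.3]{IMV25}, construct
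products, and prove a covering inequality. Some questions are posed in
Section~\ref{sec:open}.

\section{Preliminaries on valuations and forms}
\label{sec:prel}

We write $B(y,r)$ for a closed ball and $S^r$ for the closed
$r$-neighbourhood of a set $S$. For a symmetric matrix, $A\succ0$ and
$A\succeq0$ mean positive definite and positive semidefinite.
Convergence of Radon measures is vague convergence. We need two known
results on valuations.

\begin{proposition}[Groemer \cite{G78}, see {\cite[Section~6.2]{S14}}]
  \label{prp:groemer}
  Let $\phi\colon\Kd\to\R$ be $\sigma$-continuous with
  $\phi(\emptyset)=0$, and suppose that
  \begin{equation}
    \label{eq:weak}
    \phi(K)+\phi(K\cap H)=\phi(K\cap H^+)+\phi(K\cap H^-)
  \end{equation}
  for all $K\in\Kd$ and all hyperplanes $H$, with closed half-spaces
  $H^\pm$. Then every finite relation $\sum a_i\1_{K_i}=0$ implies
  $\sum a_i\phi(K_i)=0$. In particular, $\phi$ is a valuation.
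\end{proposition}

\begin{proposition}[{\cite[Proposition~2.3]{IMV25}}]
  \label{prp:single}
  An integer-valued $\sigma$-continuous valuation on $\Kd$ is determined
  by its values on singletons.
\end{proposition}

Let $\X$ be the space of smooth functions on $\Rd$ with bounded second
and third derivatives, normed by
$\|u\|=|u(0)|+|\nabla u(0)|+\sup\|D^2u\|$. Let $\F\subset\X$ be the open
convex cone of all $F$ such that $D^2F\succeq cI$ for some $c>0$. For
every nonempty $K\in\Kd$ and $r>0$ there is $F\in\F$ with
\begin{equation}
  \label{eq:approx}
  K\subset\{F\le0\}\subset K^r.
\end{equation}
To obtain it, mollify $\dist(\cdot,K)^2$ slightly and add
$\delta|x|^2-r^2$ with a small $\delta>0$. Hence, if $\phi$ is monotone
and $\sigma$-continuous, then $\phi(K)$ is the infimum of the values of
$\phi$ on the sublevel sets of functions from $\F$ that contain $K$.

Let $Z=\Rd\times\Rd$, with points $z=(x,\xi)$. Put
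$dx=dx_1\wedge\dots\wedge dx_d$ and $w^\flat=\sum w_i\,dx_i$ for
$w\in\Rd$. The Liouville form and the symplectic form are
\[
  \alpha=\sum_i\xi_i\,dx_i,\qquad \omega=d\alpha=\sum_i d\xi_i\wedge dx_i.
\]
Contraction with the vector $(0,w)$ is denoted by $\iota_w$. For a
matrix $A$ let $j_A(v)=(v,Av)$. The \emph{symbol} of a constant $d$-form
$\sigma$ on $Z$ is the polynomial $Q_\sigma$ on symmetric matrices given
by
\[
  j_A^*\sigma=Q_\sigma(A)\,dx.
\]
It lies in the linear span $\M$ of the minors of $A$ of orders
$0,\dots,d$. The gradient of $Q\in\M$ is the symmetric matrix $Q'(A)$
with $\frac{d}{ds}Q(A+sB)|_{s=0}=\tr(Q'(A)B)$ for symmetric $B$. A
$d$-form $\sigma$ is \emph{primitive} if $\omega\wedge\sigma=0$.

\begin{lemma}
  \label{lem:alg}~
  \begin{enumerate}[(i)]
  \item The map $\sigma\mapsto Q_\sigma$ is a bijection from the
    primitive $d$-forms onto $\M$. If a $(d-1)$-form $\beta$ satisfies
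    $\omega^2\wedge\beta=0$ and $j_A^*\beta=0$ for all $A\succ0$, then
    $\beta=0$.
  \item If $\sigma$ is primitive, then
    $a^\flat\wedge j_A^*(\iota_w\sigma)=\la Q_\sigma'(A)w,a\ra\,dx$ for
    $a,w\in\Rd$. Moreover, $w^\flat\wedge\sigma=0$ if and only if
    $Q_\sigma'(A)w=0$ for all $A\succ0$.
  \item If $Q\in\M$ is non-negative on $\{A\succ0\}$, then
    $0\preceq Q'(A)\preceq Q(A)A^{-1}$ there.
  \item A function on $\{A\succ0\}$ that is affine on each segment with
    a direction of the form $ww^\top$ belongs to $\M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use two standard facts of symplectic linear algebra, see for
  example \cite{BB07}. First, multiplication by $\omega^k$ maps
  $(d-k)$-forms bijectively onto $(d+k)$-forms. Second, a form of degree
  at most $d$ that vanishes on all Lagrangian subspaces is divisible by
  $\omega$. The graphs of symmetric matrices are dense among Lagrangian
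  subspaces and $j_A^*\beta$ is polynomial in $A$. So the second fact
  applies as soon as $j_A^*\beta=0$ for all $A\succ0$.

  (i) Let $\beta$ have degree $d-k$ with $k\in\{0,1\}$, and assume that
  $\omega^{k+1}\wedge\beta=0$ and $j_A^*\beta=0$ for $A\succ0$. Then
  $\beta=\omega\wedge\gamma$ with $\omega^{k+2}\wedge\gamma=0$, so
  $\gamma=0$. This gives injectivity and the second claim. Every minor
  is the symbol of a $d$-form, and every $d$-form is the sum of a
  primitive form and a multiple of $\omega$. The latter has zero symbol,
  which gives surjectivity.

  (ii) Applying $\iota_w$ to $\omega\wedge\sigma=0$ yields
  \begin{equation}
    \label{eq:contr}
    w^\flat\wedge\sigma+\omega\wedge\iota_w\sigma=0.
  \end{equation}
  Apply $\iota_a$ and pull back by $j_A$. This shows that
  $a^\flat\wedge j_A^*(\iota_w\sigma)$ is symmetric in $a$ and $w$. The
  same expression is the derivative of $B\mapsto j_B^*\sigma$ at $A$ in
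  the direction $wa^\top$. We may therefore replace this direction by
  its symmetric part, and the formula follows. By \eqref{eq:contr},
  $w^\flat\wedge\sigma=0$ is equivalent to $\iota_w\sigma=0$, and always
  $\omega^2\wedge\iota_w\sigma=0$. Now use (i) and the formula.

  (iii) Minors are affine in rank one directions, so
  $Q(A+sww^\top)=Q(A)+s\la Q'(A)w,w\ra$. This is non-negative for all
  $s>-1/\la A^{-1}w,w\ra$.

  (iv) The symmetric matrices have a basis of matrices $ww^\top$. In the
  corresponding coordinates the function is separately affine. Hence it
  is locally, and then globally, a polynomial of degree at most
  $d(d+1)/2$. The polynomials that are affine in all directions
  $ww^\top$ thus form a finite-dimensional $GL_d$-module under
  $A\mapsto g^\top Ag$. Each irreducible summand contains a highest
  weight vector, which is a product $\prod_k\Delta_k^{m_k}$ of leading
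  principal minors \cite[Section~5.7]{GW09}. Its degree in $A_{11}$ is
  $\sum m_k$. So $\sum m_k\le1$, and the vector lies in $\M$. Since $\M$
  is a submodule, it contains the whole summand.
\end{proof}

A smooth $d$-form $\sigma$ on $Z$ has a symbol $Q(x,\xi,A)$ at each
point. For a smooth function $F$ put
\[
  \Gamma_F(x)=(x,\nabla F(x)),\qquad Q[F](x)=Q(x,\nabla F(x),D^2F(x)),
\]
and define $Q'[F]$ in the same way. Then $\Gamma_F^*\sigma=Q[F]\,dx$.

\begin{lemma}
  \label{lem:var}
  If $\sigma$ is a smooth primitive $d$-form and $F,u$ are smooth, then
  \[
    \frac{d}{ds}\Big|_{s=0}Q[F+su]\,dx
    =\dive\big(Q'[F]\nabla u\big)\,dx+\Gamma_F^*(\iota_{\nabla u}\,d\sigma).
  \]
\end{lemma}
\begin{proof}
  The flow of the vector field $(0,\nabla u(x))$ takes $\Gamma_F$ to
  $\Gamma_{F+su}$. Apply Cartan's formula. By Lemma~\ref{lem:alg}(ii),
  $\Gamma_F^*(\iota_{\nabla u}\sigma)$ is the contraction of $dx$ with
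  $Q'[F]\nabla u$.
\end{proof}

We also use $d$-forms $\tau$ on $Z$ whose coefficients are signed Radon
measures. For them, $Q_\tau(A)$ and $Q'_\tau(A)$ are measures on $Z$.
Lemma~\ref{lem:alg} applies almost everywhere to the density of $\tau$
with respect to its total variation. We orient $Z$ by
$(-1)^d\,dx\wedge d\xi$ and identify $\tau$ with the $d$-current
$\tau(\beta)=\int\tau\wedge\beta$. Put $\pi_F(x,\xi)=\nabla F(x)-\xi$,
and let $\Omega_F$ be the pull-back of the volume form of $\Rd$ under
$\pi_F$. Modulo the components of $d\pi_F$ we have
$d\xi_i=\sum_j\partial_{ij}F\,dx_j$. Therefore
\begin{equation}
  \label{eq:Omega}
  \sigma\wedge\Omega_F=Q_\sigma(D^2F(x))\,(-1)^d\,dx\wedge d\xi
\end{equation}
for each $d$-form $\sigma$. In particular,
$\tau(h\Omega_F)=\int h\,dQ_\tau(A)$ if $D^2F\equiv A$.

Finally, fix a smooth probability density $\rho$ supported in the unit
ball of $Z$. For $0<\eps\le1$ put $\rho_\eps=\eps^{-2d}\rho(\cdot/\eps)$
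and $\tau^\eps=\rho_\eps*\tau$. For $z=(a,b)\in Z$ let
\[
  F^z(x)=F(x+a)-\la b,x\ra.
\]
If $F\in\F$, then $z\mapsto F^z$ is a continuous map into $\F$.

\section{The structure of monotone valuations}
\label{sec:real}

\begin{definition}
  A \emph{positive cycle} is a $d$-form $\tau$ on $Z$ with Radon measure
  coefficients such that
  \[
    d\tau=0,\qquad\alpha\wedge\tau=0,\qquad
    Q_\tau(A)\ge0\quad\text{for all }A\succ0.
  \]
\end{definition}

The first two conditions say that $\tau$ is a conic Lagrangian cycle.
They imply $\omega\wedge\tau=d(\alpha\wedge\tau)=0$. For $F\in\F$ define
the non-negative measure
$\mu_F^\eps=\Gamma_F^*\tau^\eps=Q_{\tau^\eps}[F]\,dx$.

\begin{theorem}
  \label{thm:main}
  Let $d\ge1$ and let $\tau$ be a positive cycle. Then
  $\mu_F=\lim_{\eps\downarrow0}\mu_F^\eps$ exists for all $F\in\F$, and
  there is a unique monotone $\sigma$-continuous valuation $\phi_\tau$
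  on $\Kd$ with
  \begin{equation}
    \label{eq:main}
    \phi_\tau(\{F\le t\})=\mu_F(\{F\le t\}),\qquad F\in\F,\ t\in\R.
  \end{equation}
  It is given by
  \begin{equation}
    \label{eq:env}
    \phi_\tau(K)=\inf_{r>0}\,\sup_{F\in\F}\mu_F(K^r).
  \end{equation}
  Conversely, every monotone $\sigma$-continuous valuation on $\Kd$
  equals $\phi_\tau$ for exactly one positive cycle $\tau$.
\end{theorem}

\begin{example}
  For $\tau=dx$, every $\mu_F$ is Lebesgue measure and $\phi_\tau$ is
  the volume. For $\tau=\delta_0(\xi)\,d\xi$, the measure $\mu_F$ is the
  unit mass at the minimum point of $F$, and $\phi_\tau=\chi$. If $d=1$,
  the positive cycles are the forms $d\theta$ with $\theta(x,\xi)=f(x)$
  for $\xi<0$ and $\theta(x,\xi)=g(x)$ for $\xi>0$, where $f\le g$ are
  non-decreasing. Taking $f$ left-continuous and $g$ right-continuous,
  we get $\phi_\tau([a,b])=g(b)-f(a)$, in agreement with
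  \cite[Theorem~4.1]{IMV25}.
\end{example}

The proof needs three lemmas. In the first two, $\tau$ is a positive
cycle.

\begin{lemma}
  \label{lem:flow}
  Let $F,G\in\F$ with $D^2F,D^2G\succeq cI$, $c>0$. Put $u=G-F$ and
  $F_s=F+su$ for $0\le s\le1$. For each $\eps$ and each $\eta>0$ there
  is a flow of diffeomorphisms of $\Rd$ that carries
  $\mu_F^\eps+\eta\,dx$ to $\mu_{F_s}^\eps+\eta\,dx$ at time $s$. Its
  trajectories satisfy $\dot x=-M_s(x)\nabla u(x)$ with symmetric
  matrices $M_s$ such that
  \begin{equation}
    \label{eq:M}
    0\preceq M_s\preceq c^{-1}I,\qquad |M_s\nabla F_s|\le\eps/c.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $A\succeq cI$. By Lemma~\ref{lem:alg}(ii) and (iii),
  $Q_\tau'(A)\xi=0$ and $0\preceq Q_\tau'(A)\preceq c^{-1}Q_\tau(A)I$.
  The inequalities pass to $Q=Q_{\tau^\eps}$. Furthermore,
  \begin{equation}
    \label{eq:small}
    |Q'(z,A)\xi|
    =\Big|\int\rho_\eps(z-\tilde z)\,Q'_\tau(A)(d\tilde z)\,
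    (\xi-\tilde\xi)\Big|\le\frac{\eps}{c}\,Q(z,A).
  \end{equation}
  Thus $M_s=Q'[F_s]/(Q[F_s]+\eta)$ satisfies \eqref{eq:M}. The form
  $\tau^\eps$ is closed and primitive. By Lemma~\ref{lem:var}, the
  density $m_s=Q[F_s]+\eta$ solves the continuity equation
  $\partial_sm_s+\dive(m_sV_s)=0$ with $V_s=-M_s\nabla u$. The field
  $V_s$ is smooth and grows at most linearly. So its flow exists on
  $[0,1]$ and transports $m_0$ to $m_s$.
\end{proof}

\begin{lemma}
  \label{lem:mu}
  The limits $\mu_F$ exist, and the following hold for $F,G\in\F$.
  \begin{enumerate}[(i)]
  \item If $F-G$ is constant on an open set, then $\mu_F=\mu_G$ on that
    set.
  \item If $D^2F,D^2G\succeq cI$ and $|\nabla F-\nabla G|\le cr$, then
    $\mu_F(S)\le\mu_G(S^r)$ for compact $S$. Moreover, $\mu_G\to\mu_F$
    as $r\to0$ with $F$ and $c$ fixed.
  \item $\mu_F(\{G\le t\})\le\mu_G(\{G\le t\})$ for all $t$.
  \item If $\nabla G(x_0)=\lambda\nabla F(x_0)$ with $\lambda>0$, then
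    $\mu_F(\{x_0\})=\mu_G(\{x_0\})$.
  \item For all $h\in C_c(Z)$,
    \[
      \tau(h\Omega_F)=\int_{\Rd}\int h(x,\nabla F(x)-b)\,
      \mu_{F-\la b,\cdot\ra}(dx)\,db.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose that the flows in Lemma~\ref{lem:flow} move no point by more
  than $r$. This is the case under the hypothesis of (ii). Letting
  $\eta\downarrow0$, we get
  \begin{equation}
    \label{eq:close}
    \mu_F^\eps(S)\le\mu_G^\eps(S^r),\qquad
    \Big|\int h\,d\mu_F^\eps-\int h\,d\mu_G^\eps\Big|
    \le r\Lip(h)\,\mu_F^\eps\big((\supp h)^r\big)
  \end{equation}
  for compact $S$ and $h\in C_c^1(\Rd)$. In particular, $\mu_F^\eps(S)$
  is at most the average of $\mu^\eps_{F-\la b,\cdot\ra}(S^{1/c})$ over
  $|b|\le1$. Up to a constant factor, this average is the integral of
  $Q_{\tau^\eps}(x,\xi,D^2F(x))$ over a bounded subset of $Z$. Hence
  $\mu_F^\eps(S)$ has a bound that depends only on $\tau$, $S$, $c$ and
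  $\|F\|$.

  For $h\in C_c^1(\Rd)$, with $z=(a,b)$,
  \[
    \int h\,\Gamma_F^*(\rho_\delta*\rho_\eps*\tau)
    =\int\rho_\delta(z)\int h(x+a)\,\mu^\eps_{F^z}(dx)\,dz.
  \]
  Since $|\nabla F^z-\nabla F|\le(1+\|F\|)|z|$, by \eqref{eq:close} this
  equals $\int h\,d\mu_F^\eps+O(\delta)$ uniformly in $\eps$. By
  symmetry it also equals $\int h\,d\mu_F^\delta+O(\eps)$. Together with
  the local bounds, this shows that $\mu_F^\eps$ converges.

  Property (i) is clear, and (ii) follows from \eqref{eq:close}.
  Property (v) holds for $\tau^\eps$ and $\mu^\eps$ by \eqref{eq:Omega}
  and the substitution $\xi=\nabla F(x)-b$. It passes to the limit by
  dominated convergence.

  For (iii), note that trajectories starting in a given compact set stay
  in a compact set that does not depend on $\eps$ or $\eta$. Along them,
  \eqref{eq:M} gives
  \[
    \frac d{ds}u(x(s))\le0,\qquad
    \frac d{ds}F_s(x(s))=u(x(s))-\la M_s\nabla F_s,\nabla u\ra
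    \le u(x(0))+C\eps.
  \]
  Integration yields $G(x(1))\le G(x(0))+C\eps$. Consequently,
  $\mu_F^\eps(\{G<t'\})\le\mu_G^\eps(\{G\le t'+C\eps\})$ for $t'>t$. Let
  $\eps\downarrow0$ and then $t'\downarrow t$.

  For (iv), first let $G=\lambda F$. Then $u$ is a bounded multiple of
  $F_s$, so $|\dot x|=O(\eps)$ by \eqref{eq:M}. Now \eqref{eq:close}
  gives $\mu_{\lambda F}=\mu_F$. It remains to treat the case
  $\nabla u(x_0)=0$. Here $|\dot x|\le c^{-1}\|u\|\,|x-x_0|$. By
  Gronwall's inequality,
  $\mu_F^\eps(B(x_0,r))\le\mu_G^\eps(B(x_0,Cr))$ with $C$ independent of
  $\eps$ and $r$. Let $\eps\downarrow0$, then $r\downarrow0$, and
  exchange $F$ and $G$.
\end{proof}

For the third lemma, let $\phi$ be a monotone $\sigma$-continuous
valuation, let $W\in\Kd$ be nonempty, and put $N=\phi(W)$. For a convex
function $F\colon\Rd\to\R$, the function
$t\mapsto\phi(W\cap\{F\le t\})$ is right-continuous and increases from
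$0$ to $N$. Define
\[
  \Phi(F)=\int t\,d\phi(W\cap\{F\le t\})
  =NT-\int_{-\infty}^T\phi(W\cap\{F\le t\})\,dt,\qquad T\ge\max_WF.
\]
Then $\Phi(F)\le\Phi(G)$ if $F\le G$ on $W$, and
$\Phi(\lambda F+t)=\lambda\Phi(F)+Nt$ for $\lambda>0$, $t\in\R$. Hence
$|\Phi(F)-\Phi(G)|\le N\max_W|F-G|$. Write
$\Delta_u(F)=\Phi(F+u)-\Phi(F)$. If $F,G,F+u,G+u$ are convex, then
\begin{equation}
  \label{eq:local}
  \Delta_u(F)=\Delta_u(G)\qquad\text{whenever $F=G$ on $\{u\ne0\}$}.
\end{equation}
Indeed, $\1_{\{F+u\le t\}}-\1_{\{F\le t\}}$ does not change when $F$ is
replaced by $G$, so Proposition~\ref{prp:groemer} applies. The same
proposition shows that $\Delta_u(F)$ does not depend on $W$ as long as
$\supp u\subset W$.

\begin{lemma}
  \label{lem:der}
  For each $F\in\F$ there is a measure $\nu_F\ge0$ on $W$ of total mass
  $N$ such that
  \[
    \frac d{ds}\Big|_{s=0}\Phi(F+su)=\int u\,d\nu_F,\qquad u\in\X.
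  \]
  The map $F\mapsto\nu_F$ is continuous, and $\nu_{\lambda F}=\nu_F$ for
  $\lambda>0$. If $F-G$ is constant on an open set, then $\nu_F=\nu_G$
  on that set. Finally,
  \begin{equation}
    \label{eq:distr}
    \nu_F(\{F\le t\})=\phi(W\cap\{F\le t\}),\qquad t\in\R.
  \end{equation}
\end{lemma}
\begin{proof}
  Consider the upper and lower Clarke derivatives
  \[
    D^+(u)=\limsup_{G\to F,\ s\downarrow0}\frac{\Delta_{su}(G)}s,\qquad
    D^-(u)=\liminf_{G\to F,\ s\downarrow0}\frac{\Delta_{su}(G)}s.
  \]
  The first is sublinear and the second is superlinear. Both are
  monotone in $u|_W$, and $D^\pm(u+t)=D^\pm(u)+Nt$. We will show that
  they coincide.

  Let $\psi,\psi'\in C_c^\infty(\Rd)$ take values in $[0,1]$, with
  $\psi'=1$ on a neighbourhood of $\supp\psi$. We claim that
  \begin{equation}
    \label{eq:psi}
    D^+(\psi)\le D^-(\psi').
  \end{equation}
  Choose $\theta\in C_c^\infty(\Rd)$ with $\theta=1$ on $\supp\psi$ and
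  $\psi'=1$ on $\supp\theta$. If $G_1,G_2$ are close to $F$, then so is
  $G=G_2+\theta(G_1-G_2)$. For small $s>0$, two applications of
  \eqref{eq:local} give
  \begin{align*}
    \Delta_{s\psi}(G_1)=\Delta_{s\psi}(G)\le\Delta_{s\psi'}(G)
    &=Ns+\Delta_{s(\psi'-1)}(G)\\
    &=Ns+\Delta_{s(\psi'-1)}(G_2)=\Delta_{s\psi'}(G_2).
  \end{align*}
  Apply this to $G_1+s_1\psi$ and $G_2+s_2\psi'$. It follows that, near
  $0$, every value of the derivative of the Lipschitz function
  $s_1\mapsto\Phi(G_1+s_1\psi)$ is at most every value of the derivative
  of $s_2\mapsto\Phi(G_2+s_2\psi')$. Averaging, we get
  $\Delta_{s\psi}(G_1)/s\le\Delta_{s'\psi'}(G_2)/s'$ for all small
  $s,s'>0$. This proves \eqref{eq:psi}.

  Now let $u\in\X$. After scaling and adding a constant, $u$ agrees on
  $W$ with a compactly supported continuous function
  $v\colon\Rd\to[0,1]$. For $j=1,\dots,n$ take a smooth function
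  $\psi_j$ with values in $[0,1]$, equal to $1$ on $\{v\ge j/n\}$ and
  supported in $\{v>(j-1)/n\}$. Let $\psi_0\in C_c^\infty(\Rd)$ have
  values in $[0,1]$ and equal $1$ near $\supp\psi_1$. Since
  $|v-n^{-1}\sum_{j=1}^n\psi_j|\le1/n$, inequality \eqref{eq:psi} yields
  \[
    D^+(u)\le\frac Nn+\frac1n\sum_{j=1}^nD^+(\psi_j)
    \le\frac Nn+\frac1n\sum_{j=0}^{n-1}D^-(\psi_j)\le D^-(u)+\frac{3N}n.
  \]
  Thus $D^+=D^-$. This functional is linear and monotone in $u|_W$, so
  it is given by a measure $\nu_F$ on $W$ of mass $N$. As functions of
  $F$, the quantities $D^+(u)$ and $D^-(u)$ are upper and lower
  semicontinuous, respectively. Hence $\nu_F$ is continuous in $F$.

  The next two claims follow from
  $\Phi(\lambda F+t)=\lambda\Phi(F)+Nt$ and \eqref{eq:local}. Finally,
  let $g\in C_c^\infty(\R)$. For small $|s|$ the map $t\mapsto t+sg(t)$
  is an increasing homeomorphism, so
  \[
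    \Phi(F+s\,g\circ F)=\int(t+sg(t))\,d\phi(W\cap\{F\le t\}).
  \]
  Differentiation at $s=0$ gives \eqref{eq:distr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]~

  \noindent\emph{Sufficiency.} Let $\tau$ be a positive cycle, and
  define $\phi=\phi_\tau$ by \eqref{eq:env}. This function is finite by
  Lemma~\ref{lem:mu}(iii), and it is clearly monotone. It is
  $\sigma$-continuous because $K_n\downarrow K$ implies $K_n\subset K^r$
  for large $n$. If $K=\{F\le t\}$ and $t'>t$, then
  $K^r\subset\{F\le t'\}$ for small $r$. So Lemma~\ref{lem:mu}(iii)
  gives $\mu_F(K)\le\phi(K)\le\mu_F(\{F\le t'\})$, and \eqref{eq:main}
  follows. By \eqref{eq:approx}, no other monotone $\sigma$-continuous
  function satisfies \eqref{eq:main}.

  It remains to check \eqref{eq:weak}. Let $K\ne\emptyset$ and
  $H=\{\ell=0\}$ with $\ell$ affine. Given $r>0$, take $F$ as in
  \eqref{eq:approx}. Choose a smooth convex function $g$ on $\R$ such
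  that $g''$ has compact support, $g=0$ on $(-\infty,r/2]$, and
  $g(r)>-\min F$. Put
  \[
    F_\pm=F+g(\pm\ell),\qquad F_0=F+g(\ell)+g(-\ell).
  \]
  On each of the open sets $\{\ell<r/2\}$ and $\{\ell>-r/2\}$, the pair
  $F,F_0$ coincides with the pair $F_+,F_-$ in some order. By
  Lemma~\ref{lem:mu}(i) and \eqref{eq:main},
  \[
    \phi(\{F\le0\})+\phi(\{F_0\le0\})=\phi(\{F_+\le0\})+\phi(\{F_-\le0\}).
  \]
  We have
  $K\cap\{\ell\le0\}\subset\{F_+\le0\}\subset K^r\cap\{\ell\le r\}$, and
  similar inclusions hold for the other three sets. Letting
  $r\downarrow0$ gives \eqref{eq:weak}. By
  Proposition~\ref{prp:groemer}, $\phi$ is a valuation.

  \medskip\noindent\emph{Uniqueness of the cycle.} Let $F\in\F$ and
  $u\in C_c^\infty(\Rd)$, and put $F_s=F+su$ for small $|s|$. Choose
  $g\in C_c^\infty(\R)$ with $g'=1$ on all the sets $F_s(\supp u)$. By
  Lemma~\ref{lem:var},
  \[
    \frac d{ds}\int g(F_s)\,d\mu^\eps_{F_s}
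    =\int u\,d\mu^\eps_{F_s}
    -\int\la Q_{\tau^\eps}'[F_s]\nabla F_s,\nabla u\ra\,dx.
  \]
  The last term is $O(\eps)$ by \eqref{eq:small}. Integrating in $s$ and
  letting $\eps\downarrow0$, we obtain
  \[
    \int g(F_s)\,d\mu_{F_s}-\int g(F)\,d\mu_F
    =\int_0^s\!\int u\,d\mu_{F_r}\,dr.
  \]
  By \eqref{eq:main}, the left-hand side is determined by $\phi_\tau$.
  The inner integral on the right is continuous in $r$ by
  Lemma~\ref{lem:mu}(ii). So $\phi_\tau$ determines all the measures
  $\mu_F$. By Lemma~\ref{lem:mu}(v) with quadratic $F$, it determines
  $Q_\tau(A)$ for $A\succ0$. By Lemma~\ref{lem:alg}(i), it determines
  $\tau$.

  \medskip\noindent\emph{Necessity.} Let $\phi$ be a monotone
  $\sigma$-continuous valuation. Fix a nonempty $W\in\Kd$ and use the
  notation of Lemma~\ref{lem:der}. The functional
  $\Phi^\eps(F)=\int\rho_\eps(z)\Phi(F^z)\,dz$ has derivative
  $\nu_F^\eps$ at $F\in\F$, where
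  \[
    \int u\,d\nu_F^\eps=\int\rho_\eps(z)\int u(x+a)\,\nu_{F^z}(dx)\,dz,
    \qquad z=(a,b).
  \]
  The measure $\nu_F^\eps$ has mass $N$, is carried by $W^\eps$, and
  tends to $\nu_F$ as $\eps\downarrow0$. It is local: if $F=G$ on an
  open set, then $\nu_F^\eps=\nu_G^\eps$ on that set.

  For $A\succ0$ and $b\in\Rd$ let
  $q_{A,b}(x)=\frac12\la Ax,x\ra+\la b,x\ra$. Define a Radon measure
  $T_A\ge0$ on $Z$ by
  \begin{equation}
    \label{eq:TA}
    \int h\,dT_A=\int_{\Rd}\int h(x,Ax+b)\,\nu_{q_{A,b}}(dx)\,db.
  \end{equation}
  It depends continuously on $A$. Hence
  $Q^\eps(x,\xi,A)=(\rho_\eps*T_A)(x,\xi)$ is jointly continuous. It
  vanishes for $x\notin W^\eps$.

  \smallskip\noindent\emph{Step 1: $\nu_F^\eps=Q^\eps[F]\,dx$ for all
    $F\in\F$.} If $F=q_{A,b_0}$, then $F^z$ equals $q_{A,b'}$ up to a
  constant, where $b'=b_0+Aa-b$. In the definition of $\nu^\eps_F$,
  change variables from $(a,b)$ to $y=x+a$ and $b'$. This gives
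  \[
    \int u\,d\nu_F^\eps=\int u(y)\iint
    \rho_\eps\big((y,Ay+b_0)-(x,Ax+b')\big)\,\nu_{q_{A,b'}}(dx)\,db'\,dy,
  \]
  which is the claim for quadratic functions.

  For general $F$, let $q$ be its second order Taylor polynomial at a
  point $x_0$, and let $U_r$ be the open ball of radius $r$ about $x_0$.
  Fix $\kappa\in(0,1)$. Let $\theta_r\in C_c^\infty(U_r)$ be rescalings
  of a fixed cut-off function, with $\theta_r=1$ on $U_{\kappa r}$. The
  Hessian of $\theta_r(q-F)$ is $O(r)$, so $G=F+\theta_r(q-F)$ belongs
  to $\F$ for small $r$. The measures $\nu_G^\eps$ and $\nu_F^\eps$
  agree outside $U_r$ and have the same total mass. Therefore
  \[
    \nu_F^\eps(U_r)=\nu_G^\eps(U_r)\ge\nu_G^\eps(U_{\kappa r})
    =\nu_q^\eps(U_{\kappa r}).
  \]
  Exchanging $F$ and $q$ gives
  $\nu_q^\eps(U_r)\ge\nu_F^\eps(U_{\kappa r})$. Since $\kappa$ is
  arbitrary, the ratio of $\nu_F^\eps(U_r)$ to the volume of $U_r$ tends
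  to $Q^\eps[q](x_0)=Q^\eps[F](x_0)$. This holds at every point $x_0$,
  so the claim follows from the differentiation theorem for measures.

  \smallskip\noindent\emph{Step 2: construction of $\tau$.} Let
  $A\succ0$, $w\ne0$ and $s_1<0<s_2$, with $A+s_1ww^\top\succ0$. Let $k$
  be a smooth $1$-periodic function with $s_1\le k''\le s_2$, and let
  $\theta\in C_c^\infty(\Rd)$ take values in $[0,1]$. For large $n$,
  \[
    F_n(x)=q_{A,b}(x)+n^{-2}\theta(x)k(n\la w,x\ra)
  \]
  belongs to $\F$. By Step 1,
  $\int Q^\eps[F_n]\,dx=N=\int Q^\eps[q_{A,b}]\,dx$. As $n\to\infty$, we
  obtain
  \[
    \int\!\!\int_0^1\Big(Q^\eps\big(x,Ax+b,A+\theta(x)k''(t)ww^\top\big)
    -Q^\eps(x,Ax+b,A)\Big)\,dt\,dx=0.
  \]
  Let $\theta$ tend to the indicator of a ball, and shrink the ball to a
  point. Then let $k''$ tend to a function of mean zero with the two
  values $s_1,s_2$. Since $b$ is arbitrary, $Q^\eps(x,\xi,\cdot)$ is
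  affine in the direction $ww^\top$ for all $x,\xi$. By
  Lemma~\ref{lem:alg}(iv), it belongs to $\M$.

  Letting $\eps\downarrow0$, we see that $A\mapsto\int h\,dT_A$ belongs
  to $\M$ for each $h\in C_c(Z)$. Choose $A_1,\dots,A_m\succ0$ such that
  evaluations at them form a basis of the dual of $\M$. By
  Lemma~\ref{lem:alg}(i) there are constant primitive forms $\sigma_i$
  with $Q_{\sigma_i}(A_j)=\delta_{ij}$. Put
  $\tau=\sum_iT_{A_i}\sigma_i$. This is a primitive form with measure
  coefficients, and
  \[
    Q_\tau(A)=T_A\ge0,\qquad\Gamma_F^*\tau^\eps=\nu_F^\eps.
  \]

  \smallskip\noindent\emph{Step 3: $d\tau=0$.} Write
  $d\tau^\eps=\omega\wedge\beta$ with a smooth $(d-1)$-form $\beta$.
  Then $\omega^2\wedge\beta=d(\omega\wedge\tau^\eps)=0$, and
  $\Gamma_F^*(\iota_{\nabla u}d\tau^\eps)=du\wedge\Gamma_F^*\beta$. Let
  $u,v\in C_c^\infty(\Rd)$. The function
  $(s,t)\mapsto\Phi^\eps(F+su+tv)$ has partial derivatives
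  \[
    \int u\,Q^\eps[F+su+tv]\,dx\qquad\text{and}\qquad
    \int v\,Q^\eps[F+su+tv]\,dx,
  \]
  so it is smooth near the origin. Equate its two mixed derivatives,
  using Lemma~\ref{lem:var}. The divergence terms cancel because
  $(Q^\eps)'$ is symmetric. What remains is
  \[
    \int(v\,du-u\,dv)\wedge\Gamma_F^*\beta=0.
  \]
  Taking $u=x_iv$ gives $\int v^2\,dx_i\wedge\Gamma_F^*\beta=0$ for all
  $v$ and $i$. Hence $\Gamma_F^*\beta=0$. With $F=q_{A,b}$ this says
  that $j_A^*\beta(z)=0$ for all $z\in Z$ and $A\succ0$. By
  Lemma~\ref{lem:alg}(i), $\beta=0$. So all $\tau^\eps$ are closed, and
  so is $\tau$.

  \smallskip\noindent\emph{Step 4: $\alpha\wedge\tau=0$.} Let
  $F=q_{A,b}$. Lemma~\ref{lem:var} with $u=F$ and integration by parts
  give
  \[
    \int_1^2\!\int\la(Q^\eps)'[\lambda F]\nabla F,\nabla F\ra\,dx\,d\lambda
    =\int F\,d\nu_F^\eps-\int F\,d\nu^\eps_{2F}.
  \]
  The integrand on the left is non-negative by
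  Lemma~\ref{lem:alg}(iii). The right-hand side tends to $0$ as
  $\eps\downarrow0$, because $\nu_{2F}=\nu_F$, and it is uniformly
  bounded for $b$ in a ball. Integrate over $b$ in a large ball,
  substitute $\xi=\lambda(Ax+b)$, and let $\eps\downarrow0$. For every
  non-negative $h\in C_c(Z)$ we find
  \[
    \int_1^2\!\int h(z)\,\la Q_\tau'(\lambda A)(dz)\,\xi,\xi\ra\,d\lambda=0.
  \]
  The inner integral is a non-negative polynomial in $\lambda$, so it
  vanishes at $\lambda=1$. Since $Q'_\tau(A)\succeq0$, it follows that
  $Q_\tau'(A)\xi=0$ for all $A\succ0$. By Lemma~\ref{lem:alg}(ii),
  $\alpha\wedge\tau=0$.

  \smallskip\noindent\emph{Step 5: removal of $W$.} We have constructed
  a positive cycle $\tau=\tau_W$ whose measures $\mu_F$ are the $\nu_F$.
  By \eqref{eq:distr}, its valuation is $\phi(W\cap\cdot)$. By the
  observation after \eqref{eq:local}, the measures $\nu_F$ do not change
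  on $\inter W$ when $W$ is enlarged. By \eqref{eq:TA}, $\tau_W$ then
  does not change on $\inter W\times\Rd$. As $W$ runs through increasing
  balls, these forms patch together to a positive cycle $\tau$ with
  \begin{equation}
    \label{eq:munu}
    \mu_F=\nu_F\quad\text{on }\inter W.
  \end{equation}
  Taking $W$ with $\{F\le t\}\subset\inter W$, we get
  $\phi(\{F\le t\})=\mu_F(\{F\le t\})$ from \eqref{eq:distr}. Thus
  $\phi=\phi_\tau$.
\end{proof}

\begin{remark}
  Monotone translation invariant valuations are continuous \cite{M77},
  and the correspondence $\tau\mapsto\phi_\tau$ commutes with
  translations. So these valuations, in all degrees, are classified by
  the positive cycles whose coefficients do not depend on $x$.
\end{remark}

\begin{remark}
  If $\phi$ is any monotone valuation, then
  $K\mapsto\inf_{r>0}\phi(K^r)$ is a monotone $\sigma$-continuous
  valuation. The measures $\mu_F$ of its cycle satisfy
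  \[
    \mu_F(\{F<t\})\le\phi(\{F\le t\})\le\mu_F(\{F\le t\}).
  \]
  So, even without $\sigma$-continuity, \eqref{eq:main} holds for each
  $F$ and all but countably many $t$.
\end{remark}

\section{The structure of integer-valued valuations}
\label{sec:int}

A \emph{counting measure} is a locally finite, possibly empty, sum of
unit masses on $\Rd$. Its atoms are listed with multiplicities. Limits
of counting measures are counting measures.

\begin{definition}
  A \emph{multiple projection} is a family $(P_y)_{y\in\Rd}$ of counting
  measures with the following two properties.
  \begin{enumerate}[(P1)]
  \item It is \emph{nonexpansive}: for all $y,y'$, the atoms of $P_y$
    and $P_{y'}$ can be matched bijectively so that matched atoms are at
    distance at most $|y-y'|$.
  \item It is \emph{sunny}: $P_{x+t(y-x)}(\{x\})=P_y(\{x\})$ for all
    $x,y\in\Rd$ and $t>0$.
  \end{enumerate}
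\end{definition}

\begin{theorem}
  \label{thm:int}
  For every $d\ge1$, the relation
  \begin{equation}
    \label{eq:balls}
    \phi(B(y,r))=P_y(B(y,r)),\qquad y\in\Rd,\ r\ge0,
  \end{equation}
  defines a bijection between the integer-valued monotone
  $\sigma$-continuous valuations $\phi$ on $\Kd$ and the multiple
  projections $P$. The valuation is recovered from $P$ by
  \begin{equation}
    \label{eq:count}
    \phi(\{F\le t\})=\sum_{x\colon F(x)\le t}P_{x-\nabla F(x)}(\{x\}),
    \qquad F\in\F,\ t\in\R.
  \end{equation}
  Moreover, a monotone $\sigma$-continuous valuation is integer-valued
  if and only if its positive cycle is a locally integer rectifiable
  current.
\end{theorem}

In the proof, $P_y$ will be $\mu_{F_y}$, where
$F_y(x)=\frac12|x-y|^2$.

\begin{example}
  \label{ex:signed}
  Let a monotone $\phi$ have the form \eqref{eq:signed}, and let $p_C$
  denote the metric projection onto $C$. Then $\Phi(F)$ is the signed
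  sum of the minima of $F$ over the nonempty sets $W\cap C_n^\pm$. So
  $\nu_F$ is the signed sum of the unit masses at the minimum points,
  and
  \[
    P_y=\sum_n\delta_{p_{C_n^+}(y)}-\sum_n\delta_{p_{C_n^-}(y)}.
  \]
  The condition $P_y\ge0$ for all $y$ is the admissibility condition of
  \cite[Definition~3.1]{IMV25}.

  In particular, as in \cite[Example~3.4]{IMV25}, let the $C_n^+$ be
  three segments in the plane that issue from a point $O$ at angles
  $2\pi/3$, and let $\{O\}$ be the only negative term. Then every $P_y$
  has two atoms, and they are exchanged when $y$ goes once around $O$.
\end{example}

We first prove three lemmas.

\begin{lemma}
  \label{lem:count}
  The valuation $\phi_\tau$ is integer-valued if and only if all $\mu_F$
  are counting measures.
\end{lemma}
\begin{proof}
  Sufficiency follows from \eqref{eq:main} and \eqref{eq:approx}. For
  necessity, by \eqref{eq:munu} it is enough to consider the measures
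  $\nu_F$ of Lemma~\ref{lem:der}. By \eqref{eq:distr}, the image of
  $\nu_F$ under $F$ is integer-valued. Hence it is carried by a finite
  set $E\subset\R$.

  Let $S$ be a Borel set and $\delta>0$. Choose compact sets
  $S_1\subset F^{-1}(E)\cap S$ and $S_2\subset F^{-1}(E)\setminus S$
  with $\nu_F(S_1)+\nu_F(S_2)>N-\delta$. Let $u\in C_c^\infty(\Rd)$
  equal $0$ near $S_1$ and $1$ near $S_2$. Take $s>0$ so small that
  $G=F+su\in\F$ and $(E+s)\cap E=\emptyset$. By locality, $\nu_G=\nu_F$
  on $S_1\cup S_2$. The set $G^{-1}(E)$ contains $S_1$ and misses $S_2$,
  and its $\nu_G$-measure is an integer by \eqref{eq:distr}. Both this
  integer and $\nu_F(S)$ lie in the interval
  $[\nu_F(S_1),N-\nu_F(S_2)]$, whose length is less than $\delta$. So
  $\nu_F(S)$ is an integer for each $S$, and $\nu_F$ is a counting
  measure.
\end{proof}

\begin{lemma}
  \label{lem:rect}
  If a positive cycle $\tau$ is locally integer rectifiable, then
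  $\phi_\tau$ is integer-valued.
\end{lemma}
\begin{proof}
  By the area formula for $\pi_F$,
  \[
    \tau(h\Omega_F)=\int_{\Rd}\sum_{z\in\pi_F^{-1}(b)}m(z)h(z)\,db,
  \]
  where the $m(z)$ are integers and the sum is locally finite for almost
  all $b$. Comparison with Lemma~\ref{lem:mu}(v) shows that the
  non-negative measure $\mu_{F-\la b,\cdot\ra}$ is a counting measure
  for almost all $b$. By Lemma~\ref{lem:mu}(ii), so is $\mu_F$. Apply
  Lemma~\ref{lem:count}.
\end{proof}

The next lemma uses the following consequence of the axioms. Let $x$ be
an atom of $P_y$. By (P1), the mass of a small ball about $x$ does not
change when $y$ moves slightly. By (P2), the mass of $\{x\}$ does not
change when $y$ moves along the ray from $x$. Hence
\begin{equation}
  \label{eq:ray}
  \text{for $t$ near $1$, the only atom of $P_{x+t(y-x)}$ near $x$ is $x$.}
\end{equation}

\begin{lemma}
  \label{lem:graph}
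  For every multiple projection $P$ there is a locally integer
  rectifiable positive cycle $\tau_P$ with $\mu_{F_y}=P_y$ for all $y$.
\end{lemma}
\begin{proof}
  Let $V$ be a bounded open set whose boundary carries no atom of
  $P_{y_0}$. By (P1), for $y$ near $y_0$ the restriction of $P_y$ to $V$
  has a constant number of atoms and is a Lipschitz multiple valued
  function of $y$ in the sense of Almgren. We use two facts on such
  functions. They are differentiable almost everywhere
  \cite[Theorem~1.13]{DS11}: for almost all $y$, the atoms $x_i(y)$ have
  matrices $D_i$ such that the atoms at $y+v$ are
  $x_i(y)+D_iv+o(|v|)$. And integration over the graph defines an
  integer rectifiable current with no boundary over the interior of the
  domain \cite[Section~1 and Theorem~2.1]{DS15}.

  Transfer the graph to $Z$ by the linear isomorphism
  $(y,x)\mapsto(x,x-y)$. We obtain a closed, locally integer rectifiable
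  current
  \[
    \tau_P(\beta)=\int_{\Rd}\sum_ig_i^*\beta,\qquad
    g_i(y)=(x_i(y),x_i(y)-y),
  \]
  where the differential of $g_i$ is understood to be $(D_i,D_i-I)$.

  Fix a point $y$ of differentiability and an index $i$. Write
  $x=x_i(y)$, $D=D_i$ and $n=y-x$. Let $v\in\Rd$ and $t>0$. For small
  $s>0$, the measure $P_{y+sv}$ has an atom $x'=x+sDv+o(s)$. Put
  $n'=y+sv-x'$. By (P2), $x'$ is an atom of $P_{x'+tn'}$ and $x$ is an
  atom of $P_{x+tn}$. By (P1), $x'$ lies within $|x'-x+t(n'-n)|$ of an
  atom of $P_{x+tn}$. For small $s$, that atom can only be $x$. Dividing
  by $s$ and letting $s\downarrow0$, we get $|Dv|\le|Dv+t(v-Dv)|$. As
  $t\downarrow0$, this gives
  \begin{equation}
    \label{eq:firm}
    \la Dv,v-Dv\ra\ge0,\qquad v\in\Rd.
  \end{equation}

  By \eqref{eq:ray}, $Dn=0$. Replace $v$ by $v+\lambda n$ in
  \eqref{eq:firm}, with arbitrary $\lambda\in\R$. It follows that
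  $\la Dv,n\ra=0$ for all $v$. This means $g_i^*\alpha=0$, and so
  $\alpha\wedge\tau_P=0$.

  For $A\succ0$, formula \eqref{eq:Omega} gives
  \begin{equation}
    \label{eq:det}
    \int h\,dQ_{\tau_P}(A)=\int_{\Rd}\sum_ih(g_i(y))\det(AD_i+I-D_i)\,dy.
  \end{equation}
  Suppose that $ADv+v-Dv=0$. Taking the scalar product with $Dv$ and
  using \eqref{eq:firm}, we get $Dv=0$ and then $v=0$. So the
  determinant in \eqref{eq:det} does not vanish for $A\succ0$. It equals
  $1$ at $A=I$, hence it is positive. Thus $\tau_P$ is a positive cycle.

  Finally, compare \eqref{eq:det} for $A=I$ with Lemma~\ref{lem:mu}(v)
  for $F(x)=\frac12|x|^2$. This gives $\mu_{F_y}=P_y$ for almost all
  $y$. Both sides are continuous in $y$, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]~

  \noindent\emph{Sufficiency.} Let $P$ be a multiple projection. By
  Lemmas~\ref{lem:graph} and~\ref{lem:rect}, the valuation $\phi_P$ of
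  the cycle $\tau_P$ is integer-valued. It satisfies \eqref{eq:balls},
  which is \eqref{eq:main} for $F=F_y$. The case $r=0$ of
  \eqref{eq:balls} and Proposition~\ref{prp:single} show that $\phi_P$
  is the only integer-valued $\sigma$-continuous valuation related to
  $P$ in this way. The map $P\mapsto\phi_P$ is injective, since $\phi_P$
  determines its cycle and hence the measures $\mu_{F_y}=P_y$.

  \medskip\noindent\emph{Necessity.} Let $\phi=\phi_\tau$ be
  integer-valued. By Lemma~\ref{lem:count}, $P_y=\mu_{F_y}$ is a
  counting measure, and \eqref{eq:balls} holds. Put $r=|y-y'|$. By
  Lemma~\ref{lem:mu}(ii), $P_y(S)\le P_{y'}(S^r)$ and
  $P_{y'}(S)\le P_y(S^r)$ for all finite sets $S$. Join an atom of $P_y$
  to an atom of $P_{y'}$ if their distance is at most $r$. The resulting
  bipartite graph is locally finite, and Hall's condition holds on both
  sides. Hall's theorem gives injective matchings in both directions,
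  and the Cantor--Bernstein construction turns them into a perfect
  matching. This proves (P1). Property (P2) follows from
  Lemma~\ref{lem:mu}(iv), since
  $\nabla F_{x+t(y-x)}(x)=t\nabla F_y(x)$.

  Thus $P$ is a multiple projection and $\phi=\phi_P$. By
  Theorem~\ref{thm:main}, $\tau=\tau_P$, so $\tau$ is locally integer
  rectifiable. Together with Lemma~\ref{lem:rect}, this proves the last
  claim of the theorem. Finally, Lemma~\ref{lem:mu}(iv) gives
  $\mu_F(\{x\})=P_{x-\nabla F(x)}(\{x\})$. Since $\mu_F$ is a counting
  measure, \eqref{eq:count} follows from \eqref{eq:main}.
\end{proof}

\section{Positive sums, products and coverings}
\label{sec:appl}

The first application answers \cite[Problem~6.3]{IMV25} in every
dimension. It does not assume in advance that \eqref{eq:signed} holds.

\begin{corollary}
  Let $\phi$ be an integer-valued monotone $\sigma$-continuous valuation
  with multiple projection $P$. Then $\phi=\sum_n\chi(\cdot\cap C_n)$
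  for a locally finite family of nonempty closed convex sets if and only
  if $P_y=\sum_n\delta_{p_n(y)}$ for an at most countable family of
  continuous maps $p_n\colon\Rd\to\Rd$.
\end{corollary}
\begin{proof}
  Necessity follows from Example~\ref{ex:signed}. Conversely, let the
  $p_n$ be continuous. By (P1), $p_n(y')$ lies within $|y-y'|$ of an
  atom of $P_y$. For $y'$ near $y$, this atom must be $p_n(y)$. So the
  pointwise Lipschitz constant of $p_n$ is at most $1$ everywhere, and
  $p_n$ is nonexpansive.

  Let $x=p_n(y)$. The set of $t>0$ with $p_n(x+t(y-x))=x$ contains $1$
  and is closed in $(0,\infty)$. It is open by \eqref{eq:ray}, so it is
  all of $(0,\infty)$. Thus $y\mapsto\delta_{p_n(y)}$ is a multiple
  projection. On singletons, its valuation is the indicator of the fixed
  point set $C_n$ of $p_n$. This set is closed and convex because $p_n$
  is nonexpansive. By Proposition~\ref{prp:single}, the valuation is
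  $\chi(\cdot\cap C_n)$.

  Summing \eqref{eq:balls} over $n$ gives
  $\sum_n\chi(B\cap C_n)=\phi(B)$ for each ball $B$ of radius $r\ge0$.
  So $(C_n)$ is locally finite, and Proposition~\ref{prp:single}
  completes the proof.
\end{proof}

In \cite[Section~5]{IMV25}, a product is defined when one factor is a
locally finite linear combination of valuations $\chi(\cdot\cap C)$. For
integer-valued monotone valuations no such representation is needed, and
the product is again monotone.

\begin{corollary}
  Let $\phi$ and $\phi'$ be integer-valued monotone $\sigma$-continuous
  valuations on $\Kd$. There is a unique valuation $\phi\cdot\phi'$ of
  the same kind such that
  $(\phi\cdot\phi')(\{x\})=\phi(\{x\})\,\phi'(\{x\})$ for all $x$.
\end{corollary}
\begin{proof}
  Let $P$ and $P'$ be the two multiple projections. The product measures
  $P_y\otimes P'_{y'}$ form a multiple projection on $\R^{2d}$. Indeed,
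  (P2) is immediate, and the product of two matchings gives (P1). Its
  valuation $\Theta$ satisfies
  $\Theta(\{(x,x')\})=\phi(\{x\})\phi'(\{x'\})$. Put
  $(\phi\cdot\phi')(K)=\Theta(\{(x,x)\colon x\in K\})$. Uniqueness
  follows from Proposition~\ref{prp:single}.
\end{proof}

The last application concerns real-valued valuations and applies, for
instance, to all mixed volumes.

\begin{corollary}
  \label{cor:cover}
  Let $\phi$ be a monotone $\sigma$-continuous valuation and $K\in\Kd$.
  There is a measure $\mu\ge0$ on $K$ such that $\mu(K)=\phi(K)$ and
  $\mu(L)\le\phi(L)$ for all $L\in\Kd$. If $\phi$ is integer-valued,
  $\mu$ can be taken to be a counting measure. Consequently, for at most
  countably many $K_j\in\Kd$ and $\lambda_j\ge0$,
  \[
    \1_K\le\sum_j\lambda_j\1_{K_j}\qquad\text{implies}\qquad
    \phi(K)\le\sum_j\lambda_j\,\phi(K_j).
  \]
\end{corollary}
\begin{proof}
  We may assume $K\ne\emptyset$. Let $\mu=\nu_F$ be the measure from
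  Lemma~\ref{lem:der} with $W=K$ and any $F\in\F$. Its mass is
  $\phi(K)$. By Step 5 in the proof of Theorem~\ref{thm:main}, it is the
  measure $\mu_F$ of the cycle of $\phi(K\cap\cdot)$. So \eqref{eq:env}
  gives $\mu(L)\le\phi(K\cap L)\le\phi(L)$, and Lemma~\ref{lem:count}
  covers the integer case. For the last claim, integrate the pointwise
  inequality with respect to $\mu$.
\end{proof}

\section{Open problems}
\label{sec:open}

By Corollary~\ref{cor:cover}, a monotone $\sigma$-continuous valuation
is the upper envelope of the measures it dominates. Strongly subadditive
capacities have the same property.

\begin{openp}
  Does every monotone $\sigma$-continuous valuation extend to a strongly
  subadditive capacity on compact sets? If the valuation is
  integer-valued, can the extension be chosen integer-valued?
\end{openp}

Theorem~\ref{thm:main} turns questions on the convex cone of monotone
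valuations into questions on closed positive forms.

\begin{openp}
  Find the extreme rays of the cone of positive cycles, and the closed
  convex cone generated by the integer rectifiable ones.
\end{openp}

Monotonicity is used in both directions of our proof, and we do not
address the weaker hypotheses proposed in \cite[Problem~6.2]{IMV25}.

\begin{openp}
  Which signed conic Lagrangian cycles define $\sigma$-continuous
  valuations, and which of them are differences of two positive cycles?
\end{openp}

\end{document}
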